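\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\2}{{\bf 2}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}

\begin{document}

\title{Splining on uniform sets with a single array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan and Ziegler proved that a function on a Gowers-uniform subset of a finite vector space, whose alternating sums vanish on almost all $m$-dimensional cubes in that subset, is close to a global polynomial of degree $<m$. We give a short, self-contained proof for every $m$, which uses one configuration and one counting lemma. It works in any finite abelian group, and the uniformity it requires does not depend on the proportion of bad cubes. The exact extension theorem is therefore a special case.
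\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite vector space over a prime field $k$. Among all functions $f:V\to k$, the polynomials of degree $<m$ are singled out by the identities
\[
(*)\qquad \sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}f\Big(x+\sum_i\omega_iv_i\Big)=0,\qquad x,v_1,\dots,v_m\in V,
\]
where $|\omega|=\sum_i\omega_i$. Identities of this kind are stable: a function that satisfies nearly all of them differs from a polynomial at few points \cite{blr,akklr,jprz,kr}.

Kazhdan and Ziegler \cite{kz} showed that this remains true when $f$ is given only on a Gowers-uniform set $X\subset V$, and $(*)$ is tested only on cubes inside $X$. The difficulty is that the tolerated proportion of bad cubes must not depend on the density of $X$, and that only the $U_m$-norm is assumed small. Peluse \cite[Section 7]{p} recently gave a short proof of the case $m=2$, with slightly weaker bounds, on the way to the inverse theorem for the $U_4$-norm. The purpose of this note is to give a short proof for all $m$.

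\begin{remark}
The main examples of uniform sets are high rank varieties cut out by equations of degree $\ge m$, see \cite[Corollary 1.10]{kz}. Sections 6 and 7 of \cite{kz} contain separate results on varieties that need not be uniform. We do not treat those here.
\end{remark}

\subsection{Definitions and results}
From now on $V$ is any finite abelian group, $H$ is any abelian group, and $m\ge1$. Write $\2^m=\{0,1\}^m$. A \emph{cube} is a map $c:\2^m\to V$ of the form $c(\omega)=x+\sum_i\omega_iv_i$. The cubes form a group $C_m(V)\cong V^{m+1}$, and $C_m(X)$ is the set of those taking values in $X$. For $f:X\to H$ and $c\in C_m(X)$ put
\[
f_m(c)=\sum_{\omega\in\2^m}(-1)^{|\omega|}f(c(\omega)).
\]
The cube $c$ is \emph{bad} if $f_m(c)\ne0$. A statement holds \emph{$\epsilon$-a.e.} on a finite set if it fails on a proportion at most $\epsilon$ of that set.

\begin{definition}[\cite{gowers}]
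The Gowers norm of a real function $g$ on $V$ is given by
\[
\|g\|_{U_m}^{2^m}=\mE_{c\in C_m(V)}\prod_{\omega\in\2^m}g(c(\omega)).
\]
A set $X\subset V$ of density $\delta=|X|/|V|$ is \emph{$(\eta,m)$-uniform} if $\|1_X-\delta\|_{U_m}<\eta$.
\end{definition}

We prove Theorems 1.6 and 1.7 of \cite{kz}, the second in a stronger form.

\begin{theorem}[Extension]\label{extension}
There is $B'=B'(m)$ with the following property. Let $\delta>0$, and let $X\subset V$ be $(\delta^{B'},m)$-uniform of density $>\delta$. Then every $f:X\to H$ with no bad cubes is the restriction of a function $h:V\to H$ with $h_m\equiv0$.
\end{theorem}

\begin{theorem}[Splining]\label{main}
Put $\alpha=4^{-m}/10$. Let $X\subset V$ have density $\delta>0$ and be $(\eta,m)$-uniform, where $\eta\le\alpha^2\delta^{4^m}$. Let $0\le\epsilon\le\alpha$, and let $f:X\to H$ satisfy $f_m=0$ $\epsilon$-a.e.\ on $C_m(X)$. Then there is $h:V\to H$ such that $h_m\equiv0$ on $C_m(V)$ and $h=f$ $2\epsilon$-a.e.\ on $X$.
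\end{theorem}

\begin{remark}
In \cite[Theorem 1.7]{kz} the hypotheses are $0<\epsilon<\alpha$ and $\eta<(\epsilon\delta)^B$, and the conclusion is that $h=f$ $C\epsilon$-a.e., for some $\alpha,B,C$ depending on $m$. Since $(\epsilon\delta)^{4^m}\le\alpha^2\delta^{4^m}$, Theorem \ref{main} gives that statement with $B=4^m$ and $C=2$.
\end{remark}

We now outline the proof and say where its parts come from. The value $h(a)$ is found by a vote among the cubes through $a$, as in \cite{blr,akklr,kz}. Analysing such a vote by summing an array along its rows and along its columns is standard in property testing \cite{rs,ks}. The array we use, a cube of cubes, is the one with which Kazhdan and Ziegler verify that $h_m\equiv0$. Our count follows the proof of the generalized von Neumann theorem of Green and Tao \cite{gt}. Carrying an arbitrary bounded weight through such a count is in the spirit of the strong linear forms lemma of \cite{cfz}.

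Two observations make the proof short. First, the array can be perturbed by $m$ parameters so that a chosen entry involves all of them, while every \emph{entire} row or column avoiding that entry misses one of them (Lemma \ref{moves}). A first moment count then shows that, when the array is conditioned to lie in $X$, each row and column stays almost uniformly distributed. This replaces the complexity bounds for doubled systems and the second moment estimates for fibers in \cite[Sections 2 and 3]{kz}. Second, the array yields one inequality (Lemma \ref{propagation}) which shows both that the vote has a winner and that $h_m\equiv0$. The second configuration of \cite[Section 4]{kz}, and the two inductions that control it, are no longer needed. The only outside tools are the Cauchy--Schwarz and H\"older inequalities.

\section{Arrays of cubes}

\begin{definition}
An \emph{array over} a cube $c\in C_m(V)$ is a map $A:\2^m\times\2^m\to V$ of the form
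\[
A(\omega,\nu)=c(\nu)+\sum_{l=1}^m\omega_l\,c_l(\nu),\qquad c_1,\dots,c_m\in C_m(V).
\]
Its \emph{rows} are the cubes $A(\omega,\cdot)$, and its \emph{columns} are the cubes $A(\cdot,\nu)$. A \emph{random array} over $c$ is obtained by choosing $c_1,\dots,c_m$ independently and uniformly.
\end{definition}

Row $0$ is the given cube $c$. In a random array every other row is uniformly distributed on $C_m(V)$. Column $\nu$ has base point $c(\nu)$ and directions $c_1(\nu),\dots,c_m(\nu)$, so it is uniformly distributed on the cubes with that base point.

Let $P=(\2^m\setminus\{0\})\times\2^m$ be the set of positions outside row $0$, and put
\[
K=2^m,\qquad N=|P|=K(K-1).
\]
A \emph{line} is the set of positions of $P$ in one row $\omega\neq0$ or in one column.

\begin{lemma}\label{moves}
For every $p\in P$ there are functions $\phi_1,\dots,\phi_m:\2^m\times\2^m\to\mZ$ such that:
\begin{enumerate}
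\item for all $t\in V^m$, adding $\sum_i\phi_it_i$ to a random array over $c$ does not change its distribution;
\item $\phi_i(p)=1$ for all $i$;
\item on each line not containing $p$, some $\phi_i$ vanishes identically.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=(\sigma,\rho)$ and fix $j$ with $\sigma_j=1$. Let $\phi_i(\omega,\nu)=\lambda_i(\omega)\mu_i(\nu)$, where
\[
\lambda_i(\omega)=\begin{cases}\omega_i&\text{if }\sigma_i=1,\\ \omega_j-\omega_i&\text{if }\sigma_i=0,\end{cases}
\qquad
\mu_i(\nu)=\begin{cases}\nu_i&\text{if }\rho_i=1,\\ 1-\nu_i&\text{if }\rho_i=0.\end{cases}
\]
As $\lambda_i$ is linear and $\nu\mapsto\mu_i(\nu)t_i$ is a cube, adding $\phi_it_i$ translates each $c_l$ by a fixed cube. This gives (1), and (2) is immediate.

For (3), consider first a column $\nu\ne\rho$. Then $\mu_i(\nu)=0$ for any $i$ with $\nu_i\ne\rho_i$. Now consider a row $\omega\ne\sigma$. If $\omega_j=0$ then $\lambda_j(\omega)=0$. If $\omega_j=1$ then $\lambda_i(\omega)=0$ for any $i$ with $\omega_i\ne\sigma_i$.
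\end{proof}

For example, let $m=2$ and $p=(10,00)$. With rows and columns in the order $00,10,01,11$, the perturbation $\phi_1t_1+\phi_2t_2$ is
\[
\begin{pmatrix}
0&0&0&0\\
t_1+t_2&t_2&t_1&0\\
-t_2&-t_2&0&0\\
t_1&0&t_1&0
\end{pmatrix}.
\]

\section{Counting lemmas}

The first lemma is a well-known form of the Gowers--Cauchy--Schwarz inequality (cf.\ \cite[Appendix B]{gt}). We include its proof.

\begin{lemma}\label{box}
Let $g:V\to[-1,1]$ and $b_1,\dots,b_m:V^m\to[-1,1]$, where $b_i(t)$ does not depend on $t_i$. Then for every $x\in V$,
\[
\Big|\mE_{t\in V^m}\,g(x+t_1+\dots+t_m)\prod_{i=1}^m b_i(t)\Big|\le\|g\|_{U_m}.
\]
\end{lemma}

\begin{proof}
For $m=1$ this holds because $\|g\|_{U_1}=|\mE g|$. Let $m>1$ and put $g_s(y)=g(y)g(y+s)$. By Cauchy--Schwarz in $t_1,\dots,t_{m-1}$, the square of the left side is at most
\[
\mE_{s,t_m}\,\mE_{t_1,\dots,t_{m-1}}\,g_s(x+t_1+\dots+t_m)\prod_{i<m}b_i(t)\,b_i(t_1,\dots,t_{m-1},t_m+s).
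\]
By induction this is at most $\mE_s\|g_s\|_{U_{m-1}}$. Since $\mE_s\|g_s\|_{U_{m-1}}^{2^{m-1}}=\|g\|_{U_m}^{2^m}$, H\"older's inequality bounds it by $\|g\|_{U_m}^2$.
\end{proof}

In the rest of this section and in the next one, $X,\delta,\eta,\alpha$ are as in Theorem \ref{main}.

\begin{lemma}[Counting]\label{counting}
Let $A$ be a random array over any cube $c\in C_m(V)$. Let $L$ be a line or the empty set, and let $\Phi$ be a function of $A|_L$ with values in $[-1,1]$. Then
\[
\Big|\mE\Big[\Phi\prod_{p\in P\setminus L}1_X(A(p))\Big]-\delta^{N-|L|}\,\mE\,\Phi\Big|\le N\eta .
\]
\end{lemma}

\begin{proof}
Put $g=1_X-\delta$, and replace the factors $1_X$ by $\delta$ one at a time. This writes the difference as a sum of at most $N$ terms
\[
\mE\Big[g(A(p))\cdot\Phi\cdot\prod_{q\in P\setminus L,\ q\ne p}g_q(A(q))\Big],\qquad p\in P\setminus L,\quad g_q\in\{1_X,\delta\}.
\]
In such a term, each factor after the first depends only on the entries in a line not containing $p$: this is clear for $\Phi$, and any $q\ne p$ differs from $p$ in its row or in its column.

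Take the $\phi_i$ of Lemma \ref{moves} for this $p$. Replace $A$ by $A+\sum_i\phi_it_i$ and average over $t\in V^m$; by (1) the term is unchanged. Now fix $A$. By (2) the first factor is $g(A(p)+t_1+\dots+t_m)$, and by (3) each of the others is independent of some $t_i$. So Lemma \ref{box} bounds the term by $\|g\|_{U_m}<\eta$ in absolute value.
\end{proof}

For $a\in V$ let $Y_a$ be the set of cubes $c$ with $c(0)=a$ and $c(\omega)\in X$ for all $\omega\ne0$. Call a random element $Z$ of a finite set $S$ \emph{almost uniform} on $S$ if $|\mE\,\psi(Z)-\mE_{s\in S}\psi(s)|\le\alpha$ for every $\psi:S\to[0,1]$.

\begin{proposition}\label{coupling}
\begin{enumerate}
\item For every $a\in V$, the ratio $|Y_a|/(\delta^{K-1}|V|^m)$ lies in $[1-\alpha,1+\alpha]$.
\item Let $A$ be a random array over any $c\in C_m(V)$. The event $\mathcal E$ that $A(P)\subset X$ has positive probability. Conditioned on $\mathcal E$, each row $\omega\ne0$ is almost uniform on $C_m(X)$, and each column $\nu$ is almost uniform on $Y_{c(\nu)}$.
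\end{enumerate}
\end{proposition}

\begin{proof}
The bound on $\eta$ gives $N\eta\le\alpha\delta^N/2$. For a line $L$, let $\mathcal E_L\supset\mathcal E$ be the event that $A(L)\subset X$. Apply Lemma \ref{counting} to the empty set with $\Phi=1$, and to $L$ with $\Phi=1_{\mathcal E_L}$:
\[
|\mP(\mathcal E)-\delta^N|\le N\eta,\qquad |\mP(\mathcal E)-\delta^{N-|L|}\,\mP(\mathcal E_L)|\le N\eta .
\]
Hence $\mP(\mathcal E)\ge\delta^N/2$ and $|\delta^{-|L|}\mP(\mathcal E_L)-1|\le\alpha$. If $c(0)=a$ and $L$ is column $0$, then $\mP(\mathcal E_L)=|Y_a|/|V|^m$, and (1) follows.

Let $\psi$ be a $[0,1]$-valued function of $A|_L$, and put $\bar\psi=\mE(\psi\mid\mathcal E_L)$. The function $\Phi=(\psi-\bar\psi)1_{\mathcal E_L}$ has mean zero, so Lemma \ref{counting} gives
\[
|\mE(\psi\mid\mathcal E)-\bar\psi|\le N\eta/\mP(\mathcal E)\le\alpha .
\]
Conditioned on $\mathcal E_L$ alone, the row or column in question is exactly uniform on $C_m(X)$ or $Y_{c(\nu)}$ respectively. This proves (2).
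\end{proof}

We call the array conditioned on $\mathcal E$ the \emph{random $X$-array} over $c$. Note that $c$ itself need not lie in $X$.

\section{Proof of Theorem \ref{main}}

Say that a cube $c\in Y_a$ \emph{votes} for the value
\[
F(c)=-\sum_{\omega\ne0}(-1)^{|\omega|}f(c(\omega)).
\]
For $a\in V$ and $y\in H$, let $e(a,y)$ be the proportion of cubes in $Y_a$ that do not vote for $y$. If $x\in X$, then $c\in Y_x$ is bad exactly when it does not vote for $f(x)$. As $C_m(X)$ is the disjoint union of the sets $Y_x$, $x\in X$, the hypothesis on $f$ says that
\begin{equation}\label{hyp}
\mE_{c\in C_m(X)}\,e\big(c(0),f(c(0))\big)\le\epsilon .
\end{equation}

The next lemma says that clear majorities at all but one of the vertices of a cube force a clear majority at the last one.

\begin{lemma}\label{propagation}
Let $c\in C_m(V)$, and let $y_\nu\in H$, $\nu\in\2^m$, satisfy $\sum_\nu(-1)^{|\nu|}y_\nu=0$. Then
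\[
e(c(0),y_0)\le\sum_{\nu\ne0}e(c(\nu),y_\nu)+3K\alpha .
\]
\end{lemma}

\begin{proof}
Let $A$ be the random $X$-array over $c$. Summing $(-1)^{|\omega|+|\nu|}f(A(\omega,\nu))$ over $P$ by columns and by rows gives
\[
-\sum_\nu(-1)^{|\nu|}F(A(\cdot,\nu))=\sum_{\omega\ne0}(-1)^{|\omega|}f_m(A(\omega,\cdot)).
\]
So if column $0$ does not vote for $y_0$, then either some row $\omega\ne0$ is bad, or some column $\nu\ne0$ does not vote for $y_\nu$. By Proposition \ref{coupling}(2) and the union bound,
\[
e(c(0),y_0)-\alpha\le(K-1)(\epsilon+\alpha)+\sum_{\nu\ne0}\big(e(c(\nu),y_\nu)+\alpha\big).
\]
Since $\epsilon\le\alpha$, the lemma follows.
\end{proof}

Put $\tau=5K\alpha=1/(2K)$.

\medskip\noindent\emph{Step 1: for every $a\in V$ there is $h(a)\in H$ with $e(a,h(a))\le\tau$.}
Take the random $X$-array $A$ over the constant cube $a$, and let $c=A(\cdot,0)\in Y_a$ be its column $0$. For $\omega\ne0$, the point $c(\omega)$ is the base point of row $\omega$, and that row is almost uniform on $C_m(X)$. By \eqref{hyp}, the expectation of $e(c(\omega),f(c(\omega)))$ is at most $\epsilon+\alpha\le2\alpha$. Hence some $c\in Y_a$ satisfies
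\[
\sum_{\omega\ne0}e\big(c(\omega),f(c(\omega))\big)\le2K\alpha .
\]
Set $h(a)=F(c)$. Lemma \ref{propagation}, applied to this $c$ with $y_0=h(a)$ and $y_\nu=f(c(\nu))$ for $\nu\ne0$, gives $e(a,h(a))\le2K\alpha+3K\alpha=\tau$.

\medskip\noindent\emph{Step 2: $h_m\equiv0$.}
Let $c\in C_m(V)$. Put $y_\nu=h(c(\nu))$ for $\nu\ne0$, and define $y_0$ by $\sum_\nu(-1)^{|\nu|}y_\nu=0$. By Lemma \ref{propagation} and Step 1,
\[
e(c(0),y_0)\le(K-1)\tau+3K\alpha<K\tau=\tfrac12 .
\]
Thus $y_0$ and $h(c(0))$ each receive more than half of the votes at $c(0)$. They are therefore equal, which means that $h_m(c)=0$.

\medskip\noindent\emph{Step 3: $h=f$ $2\epsilon$-a.e.\ on $X$.}
Let $D=\{x\in X:h(x)\ne f(x)\}$. For $x\in D$, every cube of $Y_x$ that votes for $h(x)$ is bad. By Step 1 and Proposition \ref{coupling}(1),
\[
\epsilon\ge\frac{(1-\tau)\sum_{x\in D}|Y_x|}{\sum_{x\in X}|Y_x|}\ge(1-\tau)\,\frac{1-\alpha}{1+\alpha}\cdot\frac{|D|}{|X|}\ge\frac{|D|}{2|X|},
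\]
since $\tau\le1/4$ and $\alpha\le1/40$. This completes the proof. \qed

\section{The extension result}

Theorem \ref{extension} is the case $\epsilon=0$ of Theorem \ref{main}. It only remains to absorb the constant $\alpha^2$ into a power of $\delta$.

Let $\delta_X>\delta$ be the density of $X$. Put $\kappa=\frac12(\alpha^22^{-4^m})^{2^m}$, choose $b$ with $(1-\kappa)^b\le\alpha^2$, and set $B'=4^m+b$. If $\delta_X\le1-\kappa$, then $\delta^{B'}\le\alpha^2\delta_X^{4^m}$. If $\delta_X>1-\kappa$, then $\delta_X>1/2$ and
\[
\|1_X-\delta_X\|_{U_m}^{2^m}\le\mE|1_X-\delta_X|\le2(1-\delta_X)<2\kappa\le\big(\alpha^2\delta_X^{4^m}\big)^{2^m}.
\]
In both cases $X$ is $(\alpha^2\delta_X^{4^m},m)$-uniform, so Theorem \ref{main} applies. \qed

\end{document}
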